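\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,esint}
\usepackage[margin=1.3in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\BUC}{BUC}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hb}{\overline H}
\newcommand{\Lk}{\mathcal{L}_k}

\begin{document}

\title[Homogenization in unbounded environments]{A short proof of stochastic homogenization for viscous Hamilton-Jacobi equations in unbounded environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Armstrong and Souganidis that convex, possibly degenerate, viscous Hamilton-Jacobi equations homogenize almost surely in unbounded stationary ergodic environments. The effective Hamiltonian is defined through subsolutions with a prescribed slope at infinity, which gives one half of the theorem at once. For the other half we fix a typical environment and average over the translates of a subsolution. The argument needs no subadditive ergodic theorem, no metric or discounted problem, no control formula and no mixing condition. The one gradient estimate it requires is proved in full.
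\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\ep\to0$ in the initial value problem
\begin{equation}\label{HJ}
\left\{\begin{aligned}
&u^\ep_t-\ep\tr\big(A(\tfrac x\ep,\omega)D^2u^\ep\big)+H(Du^\ep,\tfrac x\ep,\omega)=0 &&\text{in }\Rd\times(0,\infty),\\
&u^\ep(\cdot,0)=u_0 &&\text{on }\Rd.
\end{aligned}\right.
\end{equation}
The coefficients are stationary and ergodic, the matrix $A\ge0$ may vanish, and $H$ is convex and superlinear in the gradient but need not be bounded below. An example to keep in mind, with or without the Laplacian, is
\[
u^\ep_t-\ep\Delta u^\ep+|Du^\ep|^\gamma=V(\tfrac x\ep,\omega),\qquad\gamma>1,
\]
for a Poissonian potential $V\ge 0$. Armstrong and Souganidis \cite[Theorem 1]{AS} proved that $u^\ep$ converges almost surely to the solution of a deterministic problem
\begin{equation}\label{HJeff}
u_t+\Hb(Du)=0\quad\text{in }\Rd\times(0,\infty),\qquad u(\cdot,0)=u_0 .
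\end{equation}
We give a direct proof of this result, stated below as Theorem~\ref{main}. Their second theorem, on the metric problem, is an ingredient of the proof in \cite{AS}. Here it is a consequence of the argument (Theorem~\ref{metric}).

\medskip

In bounded environments, homogenization is due to Souganidis \cite{S} and Rezakhanlou and Tarver \cite{RT} when $A=0$, and to Lions and Souganidis \cite{LS05} and Kosygina, Rezakhanlou and Varadhan \cite{KRV} in the viscous case. These proofs combine control formulae with the subadditive ergodic theorem or, in \cite{KRV}, with a minimax argument. Lions and Souganidis \cite{LS10} later found a weak convergence argument that gives convergence in probability. The proof in \cite{AS} starts from it and reaches almost sure convergence by way of the metric problem, the subadditive ergodic theorem, a reversed perturbed test function argument and a separate treatment of $\min\Hb$.

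The simplest earlier proof we know in the unbounded case is that of Armstrong and Tran \cite{AT1}, which removes the mixing hypothesis of \cite{AS} and applies under weaker coercivity assumptions than ours. It proves a shape theorem for maximal subsolutions by subadditivity, builds $\Hb$ from the limit shapes, and passes through an intermediate homogenization result before returning to \eqref{HJ}. The underlying deterministic theory is in the companion paper \cite{AT2}. We replace these stages by one compactness argument, Proposition~\ref{average}. We claim no new generality: the contribution is the proof.

\medskip

The closest antecedent of Proposition~\ref{average} is the work of Cardaliaguet and Souganidis \cite{CS}, itself inspired by Damron and Hanson \cite{DH}. From \cite{CS} we take the use of invariant measures on pairs (environment, function) and of the random slope that the function has under such a measure. There the measures are limits of the laws of discounted solutions, and for convex $H$ the method gives homogenization in probability. Here they are limits of spatial averages taken \emph{in one fixed environment}, along a subsequence which may depend on that environment. This is why the conclusion is almost sure. Averages of this kind are familiar from variational homogenization; see Berlyand, Sandier and Serfaty \cite{BSS} and the two-scale convergence of Zhikov and Piatnitski \cite{ZP}. For first-order equations, Miao, Zhou and Zhu \cite{MZZ} recently used a related average, over the poles of maximal subsolutions, to identify the limit shape.

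The remaining ingredients are adaptations of known ones. The description of $\Hb$ by subsolutions goes back to Lions and Souganidis \cite{LS03,LS05}, and our barrier to Lasry and Lions \cite{LL}. The gradient bound is a case of the estimates in \cite{AT2}, and we prove it by the weak Bernstein method of \cite{B,CLP,AT2}. The use of convexity in the comparison principle and in Evans's perturbed test function \cite{E} follows \cite{AS}. No result of \cite{AS,AT1,AT2,CS} is assumed.

\medskip

Section~\ref{PL} contains the hypotheses and the classical tools, and Section~\ref{MR} the statements and an outline. Section~\ref{IVP} gives the estimates for \eqref{HJ}. The averaging argument is in Section~\ref{EH}, and the proof of Theorem~\ref{main} is completed in Section~\ref{PH}. Section~\ref{MP}, which is not needed for Theorem~\ref{main}, treats the metric problem. A standard lemma is proved in Appendix~\ref{app}.

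\section{Preliminaries}\label{PL}

\subsection{Notation and conventions}
We write $B(z,r)$ for an open ball, $B_r=B(0,r)$, $\fint$ for an average, and $\langle x\rangle=(1+|x|^2)^{1/2}$. A \emph{strip} is a set $\Rd\times[0,T]$. The bounded uniformly continuous functions are denoted by $\BUC$, and $C^2_b$ consists of the $C^2$ functions that are bounded with their first two derivatives. For $w\in C(\Rd)$ put
\[
S_\ep w(x):=\ep w(x/\ep).
\]
We say that $w$ has \emph{slope} $p$ if $w(y)=p\cdot y+o(|y|)$ at infinity or, equivalently, if $S_\ep w\to p\cdot x$ locally uniformly. Differential inequalities are meant in the viscosity sense. Constants $C,c>0$ depend only on the structural constants below, unless we say otherwise.

\subsection{Assumptions on the medium and the coefficients}\label{hyp}
The probability space $(\Omega,\mathcal F,\Prob)$ carries a measurable, measure-preserving, ergodic action $(\tau_z)_{z\in\Rd}$. The fields $A$, $H(p,\cdot,\cdot)$ and an auxiliary field $V\ge0$ are stationary, meaning that $f(y,\tau_z\omega)=f(y+z,\omega)$. There are $\gamma>1$ and $\Lambda\geq1$ such that, for every $\omega$,
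\begin{gather}
A=\Sigma\Sigma^t\ \text{ for some }\ \Sigma:\Rd\to\R^{d\times n}\ \text{ with }\ \|\Sigma\|_{C^{0,1}(\Rd)}\le\Lambda,\label{Alip}\\
p\mapsto H(p,y)\ \text{ is convex},\label{conv}\\
\Lambda^{-1}|p|^\gamma-V(y)-\Lambda\le H(p,y)\le\Lambda(1+|p|^\gamma),\\
|H(p,x)-H(q,y)|\le\Lambda(1+|p|+|q|)^{\gamma-1}|p-q|+\Lambda|x-y|\sup_{[x,y]}V .
\end{gather}
Finally,
\begin{equation}\label{moment}
\E\Big[\sup_{B_1}V^\alpha\Big]<\infty\quad\text{for some }\alpha>d.
\end{equation}
These are the hypotheses of \cite{AS}, without the mixing condition and without $A\in C^{1,1}_{\rm loc}$.

\subsection{Typical environments}
We first give $\Omega$ a topology. On the invariant event of probability one where $V$ is locally bounded, let
\[
K(z):=\fint_{B(z,1)}\Big(1+\sup_{B(y,3)}V\Big)\,dy .
\]
This field is continuous and stationary, $\E[\sup_{B_1}K^\alpha]<\infty$, and $K(z)\ge1+\sup_{B(z,2)}V$. Hence, for all $x,y\in B(z,1)$,
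\begin{gather}
\Lambda^{-1}|p|^\gamma-\Lambda K(z)\le H(p,x)\le\Lambda(1+|p|^\gamma),\label{growth}\\
|H(p,x)-H(q,y)|\le\Lambda(1+|p|+|q|)^{\gamma-1}|p-q|+\Lambda K(z)|x-y|.\label{Hlip}
\end{gather}
The triples $(A,H,K)$ of continuous functions with $K\ge1$ that satisfy \eqref{Alip}, \eqref{conv}, \eqref{growth} and \eqref{Hlip} form a closed set under locally uniform convergence (for \eqref{Alip}, use Arzel\`a--Ascoli). They therefore form a Polish space, on which translations act continuously. The law of our random triple is invariant and ergodic, and \eqref{HJ} depends on $\omega$ only through the triple. \emph{From now on $\Omega$ is this Polish space and $\Prob$ is this law.}

We use the ergodic theorem in the following form; see \cite[Theorem 7.2]{JKO}.

\begin{prop}\label{erg}
Let $(T_z)_{z\in\Rd}$ be a measurable, measure-preserving action on a probability space, and let $f$ be integrable. There is an integrable $f^*$, with the same mean as $f$, such that for almost every $\zeta$ and every ball $B$,
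\[
\lim_{\ep\to0}\fint_{B/\ep}f(T_z\zeta)\,dz=f^*(\zeta).
\]
If the action is ergodic, then $f^*$ is constant.
\end{prop}

It follows that there is a Borel set $\Omega_1$ of probability one such that every $\omega\in\Omega_1$ has these properties, for every ball $B$:
\begin{enumerate}
\item[(T1)] if $z$ is uniformly distributed in $B/\ep$, the law of $\tau_z\omega$ converges weakly to $\Prob$ as $\ep\to0$;
\item[(T2)] $\fint_{B/\ep}K\to\E K(0)$ and $\fint_{B/\ep}K^\alpha\to\E [K(0)^\alpha]$ as $\ep\to0$;
\item[(T3)] $K(y)=o(|y|)$ as $|y|\to\infty$.
\end{enumerate}
For (T1), recall that weak convergence on a Polish space can be tested on a countable family of bounded continuous functions. Property (T3) comes from the Borel--Cantelli lemma: since $\E[\sup_{B_1}K^d]<\infty$, the sum $\sum_{z\in\mathbb Z^d}\Prob[\sup_{z+[0,1]^d}K>\delta|z|]$ is finite for each $\delta>0$.

\subsection{Tools from viscosity solution theory}
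Besides Perron's method and stability under locally uniform limits, we use three classical facts.
\begin{enumerate}
\item[(V1)] \emph{Local comparison} \cite[Theorem 8.2 and its proof]{CIL}. On a bounded closed cylinder, a subsolution of the equation in \eqref{HJ} minus a supersolution attains its maximum on the parabolic boundary. The structure condition required there follows from \eqref{Alip} and \eqref{Hlip}.
\item[(V2)] \emph{The theorem on sums} \cite[Theorems 3.2 and 8.3]{CIL}. Let $u_1,u_2$ be continuous, let $u_1(x)+u_2(y)-\Psi(x,y)$ have a local maximum at a point near which $\Psi$ is smooth, and let $\delta>0$. At that point the closed superjets of $u_1$ and $u_2$ contain elements $(D_x\Psi,X_1)$ and $(D_y\Psi,X_2)$ with $\diag(X_1,X_2)\le D^2\Psi+\delta I$. If the functions also depend on $t$, and the $u_i$ are subsolutions of parabolic equations with continuous nonlinearities, the same holds for parabolic jets, whose time components add up to $\Psi_t$.
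\item[(V3)] \emph{The limit problem} \cite{CL}. If $\Hb$ is continuous and $u_0\in\BUC(\Rd)$, then \eqref{HJeff} has exactly one solution that is $\BUC$ on strips. The map $u_0\mapsto u$ is nonexpansive in the supremum norm.
\end{enumerate}
Note also that, by \eqref{conv} and the definition of subsolution, a convex combination of a subsolution and a \emph{smooth} subsolution is a subsolution.

\section{The results and an outline of the proof}\label{MR}

The hypotheses of Section~\ref{hyp} are assumed throughout.

\begin{thm}\label{main}
There are a convex function $\Hb:\Rd\to\R$ and an event $\Omega_0$ of probability one with the following property. For all $\omega\in\Omega_0$, $u_0\in\BUC(\Rd)$ and $\ep>0$, problem \eqref{HJ} has a unique continuous solution $u^\ep$ that is bounded below on strips. As $\ep\to0$, it converges locally uniformly in $\Rd\times[0,\infty)$ to the unique solution of \eqref{HJeff} that is $\BUC$ on strips.
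\end{thm}

\begin{thm}\label{metric}
Let $p\in\Rd$. The problem
\begin{equation}\label{mbar}
\Hb(p+D\overline m)=\mu\ \text{ in }\Rd\setminus\{0\},\qquad\overline m(0)=0,\qquad\liminf_{|x|\to\infty}\frac{\overline m(x)}{|x|}\ge0
\end{equation}
has no solution in $C(\Rd)$ if $\mu<\Hb(p)$, and exactly one if $\mu>\Hb(p)$. In the second case, let $\omega\in\Omega_0$, and let $m$ be a continuous solution of $-\tr(A(y)D^2m)+H(p+Dm,y)=\mu$ outside a ball, with $\liminf_{|y|\to\infty}m(y)/|y|\ge0$. Then $S_\ep m\to\overline m$ locally uniformly in $\Rd\setminus\{0\}$.
\end{thm}

Call a continuous function $w$ a \emph{$\mu$-subsolution} if
\begin{equation}\label{sub}
-\tr\big(A(y)D^2w\big)+H(Dw,y)\le\mu .
\end{equation}
We define $\Hb(p)$ as the infimum of the $\mu$ for which there is a $\mu$-subsolution in $\Rd$ with slope $p$. Such functions can be used to perturb test functions, so every limit of the $u^\ep$ is a supersolution of \eqref{HJeff}.

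The difficulty is the opposite inequality. We must exclude that, along some sequence of scales depending on $\omega$, there are $\mu$-subsolutions on large balls with mean gradient close to $p$, although $\mu<\Hb(p)$. To do so, we view the environment and the subsolution from a uniformly chosen point of the ball. In the limit this produces a stationary random pair. Its first component has law $\Prob$, by (T1), and its second is a $\mu$-subsolution in all of $\Rd$. By the ergodic theorem the latter has a random slope $\xi$, with mean $p$. The definition of $\Hb$ gives $\Hb(\xi)\le\mu$, and Jensen's inequality gives $\Hb(p)\le\mu$.

\section{The initial value problem}\label{IVP}

In this section $\omega\in\Omega_1$ is fixed. The substitution $U(y,t)=\ep^{-1}u^\ep(\ep y,\ep t)$ turns the equation in \eqref{HJ} into
\begin{equation}\label{micro}
U_t-\tr\big(A(y)D^2U\big)+H(DU,y)=0 .
\end{equation}
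All localization is done with the function
\[
\varphi(x):=(1-|x|^2)^{-1/\kappa}\quad(x\in B_1),\qquad\kappa:=\frac{\gamma-1}{\gamma+2}.
\]
It is convex, $\varphi\ge\varphi(0)=1$, and
\begin{equation}\label{phi}
|D\varphi|=\tfrac2\kappa|x|\,\varphi^{1+\kappa},\qquad|D^2\varphi|\le C\varphi^{1+2\kappa}.
\end{equation}
Put $\psi_z(x):=\varphi(2(x-z))$. Since $(1+\kappa)\gamma>1+2\kappa$, it follows from \eqref{growth} and \eqref{phi} that
\begin{equation}\label{barrier}
-\tr\big(A(x)D^2\psi_z\big)+H(D\psi_z,x)\ge c|D\psi_z|^\gamma-CK(z)\quad\text{in }B(z,\tfrac12).
\end{equation}
Thus $\psi_z+CK(z)t$ is a supersolution of \eqref{micro} that blows up on $\partial B(z,\frac12)$. By (V1), every upper semicontinuous subsolution $v$ of \eqref{micro} satisfies
\begin{equation}\label{upper}
v(z,t)\le\sup_{B(z,1/2)}v(\cdot,s)+CK(z)(t-s)\qquad(0\le s\le t).
\end{equation}

\subsection{Well-posedness}

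\begin{prop}\label{wp}
For each $g\in\BUC(\Rd)$, equation \eqref{micro} has a unique solution $U\in C(\Rd\times[0,\infty))$ with $U(\cdot,0)=g$ that is bounded below on strips. The map $g\mapsto U$ is nonexpansive in the supremum norm. If $g\in C_b^2$ and $|Dg|+|D^2g|\le N$, then $U+C_Nt$ is nondecreasing in $t$.
\end{prop}

\begin{proof}
We start with comparison. Let $v$ be an upper semicontinuous subsolution with $v(\cdot,0)$ bounded above, let $U$ be a lower semicontinuous supersolution bounded below on strips, and suppose $v\le U$ at $t=0$. For large $C$ the smooth function $-\langle x\rangle-Ct$ is a subsolution, and hence so is
\[
v_\lambda:=\lambda v-(1-\lambda)(\langle x\rangle+Ct),\qquad0<\lambda<1 .
\]
By \eqref{upper} and (T3), $v_\lambda\to-\infty$ as $|x|\to\infty$, uniformly on strips. Applying (V1) on large balls gives $v_\lambda-U\le(1-\lambda)\,|\inf U(\cdot,0)|$. Letting $\lambda\to1$, we find $v\le U$. Uniqueness and nonexpansiveness follow.

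If $g\in C^2_b$, then $g-C_Nt$ is a subsolution. By (T3), $g+M(e^{Mt}-1)\langle x\rangle$ is a supersolution for large $M=M(N,\omega)$. Perron's method and comparison give a continuous solution between the two. General data are reached by uniform approximation. Finally, $U(\cdot,h)+C_Nh\ge g$, so comparison yields $U(\cdot,t+h)+C_Nh\ge U(\cdot,t)$.
\end{proof}

\subsection{The gradient estimate}

\begin{lem}\label{lip}
Let $U\in C(\overline B(z,1)\times[0,\infty))$ solve \eqref{micro} in $B(z,1)\times(0,\infty)$. Suppose that $U(\cdot,0)$ is $N$-Lipschitz and that $U+Nt$ is nondecreasing in $t$. Then each $U(\cdot,t)$ is $C_NK(z)$-Lipschitz on $B(z,\frac12)$. The same bound holds for a function in $C(\overline B(z,1))$ that satisfies \eqref{sub} with equality, if $\mu\le N$.
\end{lem}

\begin{proof}
Take $z=0$ and define, on $B_1\times B_1$,
\[
\rho(x,y):=\varphi(x)+2\varphi(y),\qquad\Psi(x,y):=L\rho(x,y)|x-y|,\qquad L:=C_*K(0),
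\]
where $C_*\ge N+1$ is to be chosen. It suffices to show that $U(x,t)-U(y,t)\le\Psi(x,y)$. If this fails, then for some $T,\eta>0$ the function
\[
U(x,t)-U(y,t)-\Psi(x,y)-\frac{\eta}{T-t}
\]
has a positive supremum over $B_1\times B_1\times[0,T)$. Along a maximizing sequence $|x-y|$ stays away from $0$, by uniform continuity, so $\rho$ stays bounded. The supremum is therefore attained at some $(x,y,t)$ with $x\ne y$, and $t>0$ because $L\ge N$.

At this point write $r=|x-y|\le2$, $\nu=(x-y)/r$, $\ell=L\rho$, and
\[
p:=D_x\Psi=\ell\nu+LrD\varphi(x),\qquad q:=-D_y\Psi=\ell\nu-2LrD\varphi(y).
\]
By (V2), applied to $U$ and $-U$, there are numbers $a\ge b$ and matrices $X,Y$ with $\diag(X,-Y)\le D^2\Psi+\delta I$ and
\[
a+H(p,x)\le\tr(A(x)X),\qquad b+H(q,y)\ge\tr(A(y)Y).
\]
The monotonicity of $U+Nt$ gives $a\ge-N$. Let $s:=1+\beta r$, where $\beta:=M\rho^{\kappa\gamma}$ and $M\ge1$ is to be chosen. Multiply the first inequality by $s^2$ and subtract the second:
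\begin{equation}\label{three}
(s^2-1)\big(a+H(p,x)\big)\le\big[H(q,y)-H(p,x)\big]+\tr\big(s^2A(x)X-A(y)Y\big).
\end{equation}
We estimate the three terms in turn.

By the convexity of $\varphi$, we have $p\cdot\nu\ge\ell+L(\varphi(x)-\varphi(y))\ge\ell/2$. If $C_*$ is large, \eqref{growth} then gives $a+H(p,x)\ge c\ell^\gamma$. So the left side of \eqref{three} is at least $c\beta r\ell^\gamma$.

By \eqref{phi}, $|p|+|q|\le C\ell\rho^\kappa$ and $|p-q|\le C\ell\rho^\kappa r$. By \eqref{Hlip} and $K(0)\le\ell$, the bracket is at most $C\rho^{\kappa\gamma}r\ell^\gamma$.

The trace is the sum of $X\xi\cdot\xi-Y\zeta\cdot\zeta$ over corresponding columns $\xi$ of $s\Sigma(x)$ and $\zeta$ of $\Sigma(y)$. These satisfy $|\xi|+|\zeta|\le C\beta$ and $|\xi-\zeta|\le C\beta r$. The second derivative of $\Psi$ in the direction $(\xi,\zeta)$ is thus at most
\[
CL\Big(|D^2\rho|\,\beta^2r+|D\rho|\,\beta|\xi-\zeta|+\rho\,\frac{|\xi-\zeta|^2}{r}\Big)\le C\rho^{2\kappa}\beta^2r\ell .
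\]
For small $\delta$ the trace obeys the same bound.

Insert these estimates in \eqref{three} and divide by $\rho^{\kappa\gamma}r\ell^\gamma$. Since $\kappa(\gamma+2)=\gamma-1$, the powers of $\rho$ cancel, leaving
\[
cM\le C+CM^2L^{1-\gamma}.
\]
This is false if we first take $M$ large and then $C_*$ large. For the last assertion, delete the time variable and put $a=b=-\mu$.
\end{proof}

\subsection{Compactness}
Let $\Lk(\omega)$ be the class of functions on $\Rd$ that are $kK(z)$-Lipschitz on $B(z,\frac12)$ for every $z$. If $w\in\Lk(\omega)$, then $|DS_\ep w|\le kK(\cdot/\ep)$ almost everywhere. By (T2) the right side is bounded in $L^\alpha(B_R)$, uniformly in $\ep\le1$. Morrey's inequality gives
\begin{equation}\label{morrey}
|S_\ep w(x)-S_\ep w(y)|\le C_{k,R,\omega}|x-y|^{1-d/\alpha}\qquad(x,y\in B_R,\ \ep\le1).
\end{equation}
Moreover, if $\ep_j\to0$, $w_j\in\Lk(\omega)$ and $S_{\ep_j}w_j\to v$ locally uniformly, then $\fint_B|Dv|\le k\E K(0)$ for every ball $B$, by (T2) and weak lower semicontinuity. Hence $v$ is $k\E K(0)$-Lipschitz.

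\begin{cor}\label{compact}
Let $u_0\in C^2_b$. There is $k$ such that $u^\ep(\cdot,t)\in S_\ep\Lk(\omega)$ for all $\ep\le1$ and $t\geq0$. Every sequence $\ep\to0$ has a subsequence along which $u^\ep$ converges, locally uniformly in $\Rd\times[0,\infty)$, to a Lipschitz function.
\end{cor}

\begin{proof}
Constants here may depend on $u_0$ and $\E K(0)$. The first two derivatives of $\ep^{-1}u_0(\ep\,\cdot)$ are bounded uniformly in $\ep\le1$, so the first claim follows from Proposition~\ref{wp} and Lemma~\ref{lip}. Combining it with \eqref{upper} and the monotonicity in Proposition~\ref{wp}, we get
\[
|u^\ep(x,t)-u^\ep(x,s)|\le CK(x/\ep)\,(\ep+|t-s|).
\]
Cover $B_R$ by finitely many balls of radius $r\le 1$ and average this inequality over each of them. By (T2) and \eqref{morrey}, for all small $\ep$,
\[
|u^\ep(x,t)-u^\ep(x,s)|\le C(\ep+|t-s|)+C_{k,R,\omega}\,r^{1-d/\alpha}\qquad(x\in B_R).
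\]
Since $r$ is arbitrary, this estimate and \eqref{morrey} give local equicontinuity along any sequence $\ep\to0$, and $u^\ep(\cdot,0)=u_0$. So the Arzel\`a--Ascoli theorem applies. Any limit is $C$-Lipschitz in $t$ and $k\E K(0)$-Lipschitz in $x$.
\end{proof}

\section{The effective Hamiltonian}\label{EH}

\subsection{Construction of $\Hb$}
For $p\in\Rd$ and $\omega\in\Omega$, define
\[
h(p,\omega):=\inf\{\mu:\ \text{there is a $\mu$-subsolution in $\Rd$ with slope }p\}.
\]

\begin{prop}\label{Hbar}
There are a convex $\Hb:\Rd\to\R$ and a Borel set $\Omega_0\subseteq\Omega_1$ of probability one such that $h(\cdot,\omega)=\Hb$ for every $\omega\in\Omega_0$.
\end{prop}

\begin{proof}
The choice $w=p\cdot y$ shows that $h\le\Lambda(1+|p|^\gamma)$. If $w$ is a $\mu$-subsolution, then $w-\psi_0$ has a maximum in $B_{1/2}$, and \eqref{barrier} gives $\mu\ge-CK(0)$. So $h(\cdot,\omega)$ is finite. It is convex by Lemma~\ref{comb}, and hence continuous.

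Fix $p$ and $\mu$. The pairs $(\omega,w)\in\Omega\times C(\Rd)$ for which $w$ is a $\mu$-subsolution form a closed set, and having slope $p$ is a Borel condition. Projections of Borel sets in Polish spaces are universally measurable \cite[Theorem 21.10]{Ke}. Therefore the translation invariant set $\{h(p,\cdot)<\mu\}$ is measurable for the completion of $\Prob$. Its probability is $0$ or $1$: if it contains a compact set of positive probability, it contains the union of the translates of that set, which is an invariant Borel set. Thus $h(p,\cdot)$ is almost surely constant. Intersect the resulting events over $p\in\mathbb Q^d$ and use the continuity in $p$.
\end{proof}

\subsection{Averaging over translates}
The next proposition is the main step of the paper.

\begin{prop}\label{average}
Let $\omega\in\Omega_0$, let $O\subseteq\Rd$ be open, and let $\ep_j\to0$. Suppose that $w_j\in\Lk(\omega)$ is a $\mu$-subsolution in $O/\ep_j$, and that $S_{\ep_j}w_j\to v$ locally uniformly in $\Rd$. Then $\Hb(Dv)\le\mu$ in $O$.
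\end{prop}

\begin{proof}
It is enough to prove that
\begin{equation}\label{goal}
\Hb\Big(\fint_BDv\Big)\le\mu\quad\text{for every ball $B$ with }\overline B\subseteq O .
\end{equation}
Indeed, the $C^1$ functions $x\mapsto\fint_{B(x,r)}v$ are then classical subsolutions at distance more than $r$ from $\partial O$, and they converge to $v$ as $r\to0$.

Put $G(w):=\fint_{B_1}Dw$. By the divergence theorem, the mean of a gradient over a ball is a boundary integral of the function. So $G$ is continuous under locally uniform convergence. For the same reason, whenever locally Lipschitz functions $f_j,f$ satisfy $S_{\delta_j}f_j\to f$ locally uniformly, with $\delta_j\to0$, we have for every ball $B$
\begin{equation}\label{mean}
\fint_{B/\delta_j}G\big(f_j(z+\cdot)\big)\,dz=\fint_{B_{\delta_j}}\Big(\fint_{B+y}DS_{\delta_j}f_j\Big)\,dy\ \longrightarrow\ \fint_BDf .
\end{equation}

\emph{Step 1: An invariant measure.}
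Let
\[
Z:=\{(\omega',w):\ w\in\Lk(\omega'),\ w(0)=0\},\qquad T_z(\omega',w):=\big(\tau_z\omega',\,w(z+\cdot)-w(z)\big).
\]
The set $Z$ is closed in $\Omega\times C(\Rd)$, and $T$ is a continuous action on it. Fix $B$ as in \eqref{goal}, and let $Q_j$ be the law of $T_z(\omega,w_j)$ for $z$ uniformly distributed in $B/\ep_j$.

By (T1), the first marginals of the $Q_j$ converge to $\Prob$, so they are tight. By Arzel\`a--Ascoli, the part of $Z$ above a compact subset of $\Omega$ is compact. Hence $(Q_j)$ is tight, and a subsequence converges weakly to a probability measure $Q$ on $Z$ whose first marginal is $\Prob$. The measure $Q$ is invariant, because $T_y$ changes $Q_j$ by $O(\ep_j|y|)$ in total variation.

The pairs $(\omega',w)$ for which $w$ is a $\mu$-subsolution in $B_R$, in the environment $\omega'$, form a closed set. It has full $Q_j$-measure once $\ep_jR<\dist(B,\partial O)$, and so it has full $Q$-measure. Thus, $Q$-almost surely, $w$ is a $\mu$-subsolution in $\Rd$.

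On $Z$ we have $|G|^\alpha\le k^\alpha\fint_{B_1}K^\alpha$, so $\sup_j\int|G|^\alpha\,dQ_j<\infty$ by (T2). This uniform integrability and \eqref{mean} show that $G\in L^1(Q)$ and
\begin{equation}\label{meanQ}
\int G\,dQ=\lim_{j\to\infty}\int G\,dQ_j=\fint_BDv .
\end{equation}

\emph{Step 2: The slope.}
Apply Proposition~\ref{erg} to $Q$ and $G$; we do not need $Q$ to be ergodic. For $Q$-almost every $(\omega',w)$ we have $\omega'\in\Omega_0$ and, for every ball $B'$,
\[
\lim_{\delta\to0}\fint_{B'/\delta}G\big(w(z+\cdot)\big)\,dz=G^*(\omega',w)=:\xi .
\]
By \eqref{morrey}, the family $(S_\delta w)_{\delta\le1}$ is precompact. By \eqref{mean}, any limit point $f$ as $\delta\to0$ satisfies $\fint_{B'}Df=\xi$ for all $B'$, and so $f(x)=\xi\cdot x$. In other words, $w$ has slope $\xi$. (This is Kozlov's sublinearity argument; compare \cite[Appendix A]{AS}.) The definition of $h$ now gives
\[
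\Hb(\xi)=h(\xi,\omega')\le\mu\qquad Q\text{-almost surely}.
\]
By \eqref{meanQ}, the mean of $\xi$ is $\fint_BDv$. Jensen's inequality yields \eqref{goal}.
\end{proof}

\section{The proof of homogenization}\label{PH}

\begin{prop}\label{limit}
Let $\omega\in\Omega_0$ and $\ep_j\to0$. Let $u_j\in C(\Rd\times(0,\infty))$ converge locally uniformly to $u$, with $u_j(\cdot,t)\in S_{\ep_j}\Lk(\omega)$ for all $t$. If $u_j$ solves the equation in \eqref{HJ}, with $\ep=\ep_j$, in a fixed open set, then $u_t+\Hb(Du)=0$ in that set.
\end{prop}

\begin{proof}
Let $(x_0,t_0)$ be a point of the set, let $\chi$ be smooth, and put $p:=D\chi(x_0,t_0)$.

\emph{Step 1: $u$ is a subsolution.}
Suppose that $u-\chi$ has a local maximum at $(x_0,t_0)$, and let $\mu:=-\chi_t(x_0,t_0)$. We must show that $\Hb(p)\le\mu$. For some $N$ and all small $r$, the function
\[
u(x,t)-p\cdot x+\mu t-N|x-x_0|^2-N(t-t_0)^2
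\]
has a strict maximum over $\overline B(x_0,r)\times I$ at $(x_0,t_0)$, where $I:=[t_0-r,t_0+r]$. We remove the time variable by setting
\[
v_j(x):=\max_{t\in I}\big(u_j(x,t)+\mu t-N(t-t_0)^2\big),
\]
and we define $v$ from $u$ in the same way. Then $v_j\to v$ locally uniformly, and $v-p\cdot x-N|x-x_0|^2$ has a local maximum at $x_0$. Lipschitz bounds pass to maxima, so $v_j=S_{\ep_j}w_j$ with $w_j\in\Lk(\omega)$.

By strictness, there is a small ball $O$ around $x_0$ such that, for $x\in O$ and large $j$, the maximum defining $v_j(x)$ is attained at an interior point $t$ of $I$. If $\zeta$ is smooth and $v_j-\zeta$ has a local maximum at such an $x$, then $u_j-\zeta+\mu t-N(t-t_0)^2$ has one at $(x,t)$. Hence
\[
-\ep_j\tr\big(A(x/\ep_j)D^2\zeta(x)\big)+H(D\zeta(x),x/\ep_j)\le\mu-2N(t-t_0)\le\mu+2Nr .
\]
So $w_j$ is a $(\mu+2Nr)$-subsolution in $O/\ep_j$. Proposition~\ref{average} gives $\Hb(p)\le\mu+2Nr$, and we let $r\to0$.

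\emph{Step 2: $u$ is a supersolution.}
Suppose that $u-\chi$ has a strict local minimum at $(x_0,t_0)$ and, for a contradiction, that $\Hb(p)<\mu<-\chi_t(x_0,t_0)$ for some $\mu$. Since $h(p,\omega)=\Hb(p)$, there is a $\mu$-subsolution $w$ with slope $p$. For $0<\lambda<1$ consider
\[
\chi^\ep:=\chi+\lambda(S_\ep w-p\cdot x)=\lambda(S_\ep w-\mu t)+(1-\lambda)\theta,\qquad\theta:=\frac{\chi-\lambda(p\cdot x-\mu t)}{1-\lambda}.
\]
At $(x_0,t_0)$ we have $D\theta=p$, while $\theta_t=(\chi_t+\lambda\mu)/(1-\lambda)\to-\infty$ as $\lambda\to1$. Fix $\lambda$ so that $\theta_t+\Lambda(1+|D\theta|^\gamma)<0$ at this point, and hence on a small closed cylinder centered there. For small $\ep$, the function $\theta$ is a smooth subsolution of the equation in \eqref{HJ} on this cylinder. Since $S_\ep w-\mu t$ is a subsolution, so is $\chi^\ep$. By (V1), $u_j-\chi^{\ep_j}$ attains its minimum over the cylinder on the boundary. As $\chi^{\ep_j}\to\chi$ uniformly there, the same is true of $u-\chi$. This contradicts strictness.
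\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\Hb$ and $\Omega_0$ from Proposition~\ref{Hbar} and fix $\omega\in\Omega_0$. Proposition~\ref{wp} gives the existence and uniqueness of $u^\ep$.

Let $u_0\in C^2_b$. By Corollary~\ref{compact} and Proposition~\ref{limit}, every sequence $\ep\to0$ has a subsequence along which $u^\ep$ converges, locally uniformly in $\Rd\times[0,\infty)$, to a Lipschitz solution of \eqref{HJeff}. Such a solution is $\BUC$ on strips, so it is unique by (V3), and the whole family converges. For general $u_0\in\BUC(\Rd)$, approximate uniformly by data in $C^2_b$ and use that the solution maps of \eqref{HJ} and \eqref{HJeff} are nonexpansive.
\end{proof}

\section{An application to the metric problem}\label{MP}

\begin{lem}\label{coercive}
For all $p\in\Rd$, we have $\Hb(p)\ge c|p|^\gamma-C\,\E K(0)$.
\end{lem}

\begin{proof}
Let $\omega\in\Omega_0$ and let $w$ be a $\mu$-subsolution with slope $p$. The function $\widetilde w(z):=\max_{B(z,1/2)}(w-\psi_z)$ also has slope $p$. It is locally Lipschitz, because the maximizers stay away from $\partial B(z,\frac12)$ locally uniformly in $z$. At a point of differentiability, $D\widetilde w(z)=D\psi_z(x)$ for any maximizer $x$, so \eqref{barrier} gives $c|D\widetilde w(z)|^\gamma\le\mu+CK(z)$. Average over $B_R$ and let $R\to\infty$. Since $\fint_{B_R}D\widetilde w\to p$, Jensen's inequality and (T2) give $c|p|^\gamma\le\mu+C\,\E K(0)$.
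\end{proof}

\begin{proof}[Proof of Theorem~\ref{metric}]
By Lemma~\ref{coercive}, the convex set $F:=\{q:\Hb(p+q)\le\mu\}$ is compact. Let $\sigma(x):=\sup_{q\in F}q\cdot x$. By coercivity, any solution $\overline m$ of \eqref{mbar} is Lipschitz with $D\overline m\in F$ almost everywhere, and so $\overline m\le\sigma$. If $\mu<\Hb(p)$, then $0\notin F$ and $\sigma$ is negative along some ray. This is incompatible with the growth condition.

Let $\mu>\Hb(p)$. Then $\sigma\ge0$ solves \eqref{mbar}, since it is convex and its subgradients away from $0$ lie in $\partial F$. To see that any solution satisfies $\overline m\ge\sigma$, fix $q\in F$, $0<\lambda<1$ and $R>0$, and put $\zeta(x):=\lambda R\tanh(q\cdot x/R)-\delta|x|$. By convexity, $\Hb(p+D\zeta)<\mu$ away from $0$ if $\delta>0$ is small. The function $\overline m-\zeta$ tends to $+\infty$, and its minimum can only be at $0$. Hence $\overline m\ge\zeta$. Letting $\delta\to0$, $R\to\infty$ and $\lambda\to1$ gives $\overline m\ge q\cdot x$, which proves uniqueness.

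By Lemma~\ref{lip}, if we multiply $m+p\cdot y$ by a smooth function that vanishes on a large ball and equals $1$ near infinity, we obtain a function $w\in\Lk(\omega)$ for some $k$. The family $S_\ep w$ is precompact by \eqref{morrey}. Let $v$ be a limit point as $\ep\to0$. Proposition~\ref{limit}, applied to $S_\ep w-\mu t$ in the sets $\{|x|>r\}$, gives $\Hb(Dv)=\mu$ in $\Rd\setminus\{0\}$. Also $v(0)=0$, and $v\ge p\cdot x$ by the growth condition on $m$. Thus $v-p\cdot x$ solves \eqref{mbar} and equals $\sigma$.
\end{proof}

\appendix
\section{An auxiliary lemma}\label{app}

The following fact and its proof are well known; see \cite[Appendix A]{AS}.

\begin{lem}\label{comb}
Let $\omega\in\Omega$, and let $w_i$ be a $\mu_i$-subsolution in $\Rd$ for $i=1,2$. If $\lambda_i>0$ and $\lambda_1+\lambda_2=1$, then $\lambda_1w_1+\lambda_2w_2$ is a $(\lambda_1\mu_1+\lambda_2\mu_2)$-subsolution.
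\end{lem}

\begin{proof}
Let $\chi$ be smooth, and let $\lambda_1w_1+\lambda_2w_2-\chi$ have a strict maximum over $\overline B(x_0,r)$ at $x_0$. Choose $x,y\in\overline B(x_0,r)$ maximizing
\[
\lambda_1w_1(x)+\lambda_2w_2(y)-\chi(x)-|x-y|^2/\delta .
\]
As $\delta\to0$, we have $x,y\to x_0$ and $|x-y|^2/\delta\to0$ \cite[Lemma 3.1]{CIL}. By (V2), there are elements $(p_1,X_1)$ and $(p_2,X_2)$ of the closed superjets of $w_1$ at $x$ and $w_2$ at $y$ with $\lambda_1p_1+\lambda_2p_2=D\chi(x)$. Testing the matrix inequality on corresponding columns of $\Sigma(x)$ and $\Sigma(y)$ gives
\[
\lambda_1\tr(A(x)X_1)+\lambda_2\tr(A(y)X_2)\le\tr\big(A(x)D^2\chi(x)\big)+C|x-y|^2/\delta+C\delta .
\]
By \eqref{conv} and \eqref{Hlip},
\[
H(D\chi(x),x)\le\lambda_1H(p_1,x)+\lambda_2H(p_2,y)+\Lambda K(x_0)|x-y| .
\]
Combine these with the two subsolution inequalities and let $\delta\to0$.
\end{proof}

\end{document}
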